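\documentclass{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\title{Network evolution with guaranteed convergence to prescribed
sub-diffusive dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
  Networks can be evolved towards a prescribed Laplacian spectrum, but the
  evidence that such an evolution succeeds has been numerical.  We give an
  adaptive walk on connected simple graphs with $N$ vertices and fixed mean
  degree for which success can be proved.  For large $N$ and from every initial
  network, it reaches a power-law spectrum of any given spectral dimension
  $1<d_{\mathrm{s}}<2$ in a nearly linear number of steps.  The relative error
  tends to zero uniformly on all but a vanishing fraction of the logarithmic
  spectral range, and every local optimum has this accuracy.  The same holds for
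  a class of targets with a scale-dependent spectral dimension.
}

\begin{document}

\maketitle

\section{Introduction}  Diffusion, vibration, and synchronization on a network
are governed by the spectrum of its graph Laplacian, so that selecting a network
for such a function means selecting it for its spectrum.  Evolution by mutation
and selection has accordingly been used to reconstruct networks from their
eigenvalues~\cite{ipsen,comellas} and to improve
synchronizability~\cite{donetti}.  Karalus and Porto~\cite{kp} based the
selection on the whole integrated density of states (DOS).  They found
numerically that rewiring single edges drives lattices and random graphs with
$361$ vertices close to power laws of spectral dimension $d_{\mathrm{s}}=1.4$ and
$1.1$.  Later studies identified loops, dangling ends, and core-periphery
structures in such evolved networks~\cite{kk15,kk16}, and further algorithms for
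matching Laplacian spectra have been proposed~\cite{shine,richter}.  Their success
is assessed by experiment, and greedy spectral design may stop in a local
minimum~\cite{preciado}.  The rigorous results known to us are of two other
kinds.  Explicit constructions give weighted networks with a designed
spectrum~\cite{forrow} and unweighted graphs with a tunable scaling
exponent~\cite{barlow,combs}, but do not tell whether an evolution finds them.
Guarantees for search by edge exchanges exist for convex objectives such as the
total effective resistance~\cite{lau}, but the distance to a target spectrum is
not convex in the Laplacian.

In this Letter, we prove that an evolution guided by the spectrum alone converges
to the desired dynamics.  We keep the configuration space and the greedy
selection of ref.~\cite{kp}, add a mutation which creates dangling ends, and
modify the distance measure.  The result holds for every initial network and
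every $1<d_{\mathrm{s}}<2$.  It fixes the amplitude of the power law as well as
its exponent, extends to targets which are not power laws, and bounds the number
of evolution steps optimally up to logarithmic factors.

\section{Model}  A network is a connected simple graph with $N$ vertices and
$M=kN/2$ edges, where the mean degree $k>2$ is fixed ($k=4$ in ref.~\cite{kp}).
A random walker obeys $\dd p/\dd t=-Lp$, where the Laplacian $L$ has eigenvalues
$0=\lambda_0<\lambda_1\le\dots\le\lambda_{N-1}$ and orthonormal eigenvectors
$f_j$.  We write $n(\lambda)=NI(\lambda)$ for the number of eigenvalues in
$[0,\lambda]$, so that $I$ is the integrated DOS.

The target $n_*(\lambda)=NI^{\mathrm{target}}(\lambda)$ is a positive,
continuously differentiable function of $\lambda>0$ with $n_*(\Lambda)=N$.  The
constant $\Lambda>0$ sets the time scale and takes the place of the largest
eigenvalue, by which the spectrum is rescaled in ref.~\cite{kp}.  For a fixed
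$0<\delta\le1/8$, we call the target admissible if
\begin{equation}
  \label{eq:admissible}
  r(\lambda)\equiv\lambda n_*'(\lambda)\ \text{ is non-decreasing and }\
  1+4\delta\le\frac{2r(\lambda)}{n_*(\lambda)}\le2-4\delta \,.
\end{equation}
The ratio $2r/n_*$ is the spectral dimension at scale $\lambda$.  Every power law
$n_*=N(\lambda/\Lambda)^{d_{\mathrm{s}}/2}$ with $1<d_{\mathrm{s}}<2$ is
admissible for some $\delta$, and so are gradual crossovers between such
exponents, in either direction.

Given a tolerance $\varepsilon>0$, we put $h=\varepsilon^{-80/\delta^2}$ and call
a network \emph{accurate} if
\begin{equation}
  \label{eq:accurate}
  \left|\frac{I(\lambda)}{I^{\mathrm{target}}(\lambda)}-1\right|\le\varepsilon
  \qquad\text{whenever}\qquad h\le n_*(\lambda)\le N/h \,.
\end{equation}
Define target eigenvalues $\tau_j$ by $n_*(\tau_j)=j$.  With the time scale
$\Lambda$, the distance of ref.~\cite{kp} reads
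$\Delta=\int_{\tau_1}^{\Lambda}\ln^2(n/n_*)\,\dd\lambda/\lambda$.  For the
selection we use instead
\begin{equation}
  \label{eq:D}
  D=\sum_{j=1}^{N-1}\int_{\tau_j}^{\lambda_j}
  \bigl[w(j)-w(n_*(\lambda))\bigr]\frac{\dd\lambda}{\lambda} \,,\qquad
  w(\xi)=\frac{1/\xi}{1+(h/\xi)^{\delta}+(h\xi/N)^{\delta}} \,.
\end{equation}
Since $w$ is decreasing, each term is non-negative and vanishes only for
$\lambda_j=\tau_j$.  Near the target and for $h\ll j\ll N/h$, both $\Delta$ and
$2D$ change by about $(2/j)\ln[n_*(\lambda_j)/j]$ per unit of $\ln\lambda_j$.
The two measures differ for large deviations and at the ends of the spectrum.

The mutations are built from two operations.  A \emph{local pair} of range $T$
consists of a uniformly chosen vertex $x$ and the position $y$ of a walker started
at $x$, after an exponentially distributed time of mean $T$.  A
\emph{contraction} picks a uniform vertex $v$ and a uniform neighbor $u$ of $v$,
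deletes $v$, and links $u$ to the other former neighbors of $v$ to which it is
not yet linked.  One edge is left over for each common neighbor of $u$ and $v$.
These spare edges are inserted one after another at local pairs of range
$(10k)^2$, each redrawn until its vertices are distinct and unlinked.  A
contraction thus yields a connected simple graph with one vertex and one edge
fewer.

In each evolution step, we draw independent positive integers $T$, $\ell$, and
$b$, each equal to $i$ with probability $6/(\pi i)^2$ (for heavy-tailed mutation
sizes, see ref.~\cite{fastga}).  With equal probabilities, we then propose (i)~a
\emph{rewiring}, which moves a uniformly chosen edge to a local pair of range
$T$; or (ii)~a \emph{broom}, which frees $m=(b+1)\ell$ vertices and edges by $m$
contractions and attaches them to a uniformly chosen remaining vertex, as a path
of $\ell$ vertices whose last vertex carries $b\ell$ leaves.  A rewiring is void
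if the two vertices coincide or are already linked, or if it disconnects the
graph.  A broom is void if $m>N/2$.  The candidate is accepted if and only if it
lowers $D$.  Both mutations conserve $N$ and $M$, and neither depends on the
target or on $\varepsilon$.

\section{Results}  Our main result is the following theorem.

\emph{Fix $\delta$, $k$, and $\Lambda$, and let $N$ be sufficiently large.  Take
any admissible target, any $\varepsilon\le1/\ln N$ with $h\le N^{\delta}$, and any
initial network.  Then the expected number of steps at which the evolving network
is not accurate, counted over the entire infinite run, is at most $Nh$.  If
rewirings place the edge at a uniformly chosen unlinked pair, as in
ref.~\cite{kp}, the same holds with $N^2h$.}

In particular, every local minimum of $D$ is accurate.  As there are finitely
many networks, the walk comes to rest, and almost surely it does so in an
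accurate one.  For $\varepsilon=1/\ln N$, the quantity $h$ is a power of $\ln N$.
The number of steps is then nearly linear, and eq.~\eqref{eq:accurate} covers all
but $O(\ln\ln N)$ of the decades between $\tau_1$ and $\Lambda$, whose number is
of order $\ln N$.  On the omitted decades, monotonicity of $n$ gives
$|\ln(n/n_*)|\le\ln(2h)$.  An accurate network therefore has
\begin{equation}
  \Delta=O\bigl((\ln\ln N)^3\bigr) \,,
\end{equation}
whereas $\Delta$ is of order $(\ln N)^3$ for the square lattice.

For a power-law target, the average return probability
$P_0(t)=t\int_0^\infty I(\lambda)\mathrm{e}^{-\lambda t}\dd\lambda$ follows as
well.  Accuracy and monotonicity imply
$|n-n_*|\le\varepsilon n_*+2h+h^2n_*^2/N$ for all $\lambda$.  Integrating, we
obtain
\begin{equation}
  \left|\frac{P_0(t)\,(\Lambda t)^{d_{\mathrm{s}}/2}}
  {\Gamma(1+d_{\mathrm{s}}/2)}-1\right|\le2\varepsilon
  \qquad\text{for}\qquad h^3\le(\Lambda t)^{d_{\mathrm{s}}/2}\le N/h^3 \,.
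\end{equation}
Hence log-periodic oscillations, typical of self-similar constructions, vanish
in this range as $N\to\infty$.

The number of steps cannot be reduced much.  The square lattice has
$n(\lambda)=O(1+N\lambda)$, which is $o(N/h)$ at the point where $n_*=N/h$.
Removing an edge raises $n(\lambda)$ by at most one, and adding an edge never
raises it.  At least $N/(2h)$ edges must therefore be removed.  Any evolution that
removes on average $O(\ln^2N)$ edges per step, as ours does, needs at least of
order $N/(h\ln^2N)$ steps on average.

We turn to the proof.  As in the analysis of other exchange
algorithms~\cite{lau}, we show that improving mutations exist by averaging over
mutations with suitable rates.  These rates depend on the network and the target,
and are used in the proof only.  On any network, they make the rewirings multiply
all small eigenvalues by a common factor on average, while the brooms insert the
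modes which this dilation would remove from the target.  The combination leaves
the target unchanged and lowers $D$ for every inaccurate network.

Below, $c$ and $C$ denote positive constants that depend only on $\delta$, $k$,
and $\Lambda$ and may change from line to line.  We introduce
\begin{equation}
  \label{eq:scales}
  \theta=\varepsilon^6 \,,\qquad \sigma=1/\lceil\theta^{-1/\delta}\rceil \,,\qquad
  \eta=\sigma^{3/\delta} \,,
\end{equation}
so that $\sigma^{\delta}\le\theta\le(\ln N)^{-6}$ and $\eta^{-4}\le h$.
Equation~\eqref{eq:admissible} gives
\begin{equation}
  \label{eq:target}
  N(\lambda/\Lambda)^{1-2\delta}\le n_*(\lambda)\le
  N(\lambda/\Lambda)^{1/2+2\delta}\qquad(\lambda\le\Lambda) \,,
\end{equation}
whence $\tau_1\ge\Lambda N^{4\delta-2}$ and $n_*(\eta)\ge cN\eta\ge2N/h$.

The function $1/w$ is a sum of three powers with exponents $1$ and $1\pm\delta$.
Thus $p=-\xi w'/w$ is a weighted mean of these exponents, and
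$\xi p'\le\delta^2$ is their variance.  It follows that
$\xi^2w''/w=p(p+1)-\xi p'\ge1$.  Directly from its definition, $w$ also satisfies
$w(\xi)\le1/\xi$, $w(1)\le\theta$, and
\begin{equation}
  \label{eq:tail}
  \xi w(\xi)+\int_\xi^\infty w\le C\Bigl(\frac{N}{h\xi}\Bigr)^{\delta} \,.
\end{equation}
From below, $\xi w(\xi)\ge h^{-\delta}/3$ on $[1,N]$ and $\xi w(\xi)\ge1/5$ on
$[h/2,2N/h]$.

We first express inaccuracy in terms of the quantities
\begin{equation}
  a_j=w(n_*(\lambda_j)) \,,\quad U=\sum_{0<\lambda_j\le\eta}a_j \,,\quad
  V=\int_{\tau_1}^{\eta}w(n)\,\dd n_* \,,\quad
  W=\int_1^\infty w\le C\ln N \,,
\end{equation}
where $\dd n_*=r(\lambda)\,\dd\lambda/\lambda$.  We claim that
\begin{equation}
  \label{eq:Xi}
  \Xi\equiv U+V-2W\ge c\,\varepsilon^3\qquad\text{for every inaccurate network.}
\end{equation}
Consider
\[
  B=\int_{\tau_1}^{\eta}\bigl[w(n)-w(n_*)-w'(n_*)(n-n_*)\bigr]\dd n_* \,,
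\]
whose integrand is non-negative because $w$ is convex.  Summing the contributions
of the individual eigenvalues gives $-\int n\,w'(n_*)\,\dd n_*\le U+w(1)$.
Integration by parts and eq.~\eqref{eq:tail} give
$\int[n_*w'(n_*)-w(n_*)]\,\dd n_*\le-2W+C\theta$.  Hence $B\le\Xi+C\theta$.  Now
let eq.~\eqref{eq:accurate} fail at a point where $n_*=\xi\in[h,N/h]$.  Since $n$
is monotonic, $|n-n_*|\ge\varepsilon\xi/2$ on an adjacent interval of length
$\varepsilon\xi/2$ in the variable $n_*$.  There the integrand is at least
$c\varepsilon^2/\xi$, because $w''\ge c/\xi^3$ on $[\xi/2,2\xi]$.  Thus
$B\ge c\varepsilon^3$, which proves eq.~\eqref{eq:Xi}.

To follow the effect of mutations, we write $D=Z+K+\mathrm{const}$ with
\begin{equation}
  Z=\tr\psi(L^+) \,,\quad
  \psi(g)=\int_{1/g}^{\infty}w(n_*(\lambda))\frac{\dd\lambda}{\lambda} \,,\quad
  K=\sum_{j=1}^{N-1}w(j)\ln\lambda_j=\sum_{J=1}^{N-1}v_JS_J \,.
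\end{equation}
Here $L^+$ is the pseudoinverse, $\psi(0)=0$, and
$S_J=\sum_{j=1}^J\ln\lambda_j$.  The weights $v_J=w(J)-w(J+1)$ for $J<N-1$ and
$v_{N-1}=w(N-1)$ are positive, with $\sum_{J\ge i}v_J=w(i)$ and
$\sum_JJv_J\le W+\theta$.  The function $g\psi'(g)=w(n_*(1/g))$ has logarithmic
slope between $1/2+\delta$ and $1$.  Therefore $\psi$ is increasing and concave,
$\psi(1)\le C/N$, and
\begin{equation}
  \label{eq:psi}
  \psi(tg)\le\max\{t,t^{1/2+\delta}\}\,\psi(g) \,,\qquad
  \sum_{j\ge1}a_j\le Z\le2\sum_{j\ge1}a_j \,.
\end{equation}

We use the following standard matrix facts~\cite{bhatia}.  On positive
semidefinite matrices, $\tr\psi(A)$ is increasing and concave in $A$, and
$\tr\psi(A)\le\sum_i\psi(A_{ii})$ in any orthonormal basis.  With
$\mathcal{E}(g)=g^{\mathrm{T}}Lg$, the latter implies
\begin{equation}
  \label{eq:varZ}
  Z\le\sum_{i=1}^{N-1}\psi\bigl(\|g_i\|^2/\mathcal{E}(g_i)\bigr)
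\end{equation}
for non-constant vectors $g_i$ with $g_i^{\mathrm{T}}Lg_j=0$ for $i\neq j$.  For
any $J$ vectors that are independent modulo constants, Cauchy interlacing gives
\begin{equation}
  \label{eq:varS}
  S_J\le\ln\det[g_i^{\mathrm{T}}Lg_j]-\ln\det[\mathrm{Cov}(g_i,g_j)] \,,
\end{equation}
where $\mathrm{Cov}$ is the scalar product after subtraction of the means.

We also need some electrical network theory~\cite{lyons}.  Let
$e_{xy}=e_x-e_y$ be the difference of two unit vectors.  The effective resistance
$R_{xy}=e_{xy}^{\mathrm{T}}L^+e_{xy}$ is at most the graph distance, and its sum
over all edges is $N-1$.  All non-zero eigenvalues lie in $[N^{-2},N]$.  The matrix
$G_s=(L+s)^{-1}$ has non-negative entries, and $\pi_s=sG_s$ is the symmetric
transition matrix of a local pair of range $1/s$.  On any connected simple graph
with $N'$ vertices,
\begin{equation}
  \label{eq:green}
  |G_s(x,z)-G_s(y,z)|\le R_{xy} \,,\quad
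  \pi_s(x,y)\le2\sqrt{s} \,,\quad
  \pi_s(x,y)\le2(1+s/2)^{-R_{xy}} \,,
\end{equation}
where the second bound requires $N'^{-2}\le s\le1$.

For the first bound, the vector $g=G_se_{xy}$ sums to zero, and by the maximum
principle it is largest at $x$ and smallest at $y$.  So
$|g(z)|\le g(x)-g(y)\le R_{xy}$.  For the second, sum $G_s(\cdot,y)$ over the
$i=\lceil s^{-1/2}\rceil$ vertices nearest to $x$.  The first bound gives
$1/s\ge iG_s(x,y)-i(i-1)/2$, as required.  For the third, let $f=L^+e_{xy}$ be the
potential of the unit current from $x$ to $y$ and put $F=(1+s/2)^f$.  The total
current entering any vertex is at most one, so convexity of the exponential gives
$-LF\le sF/2$ entrywise.  Applying $G_s$ to $(L+s)F\ge sF/2$ yields
$F(y)\ge\pi_s(y,x)F(x)/2$, which is the claim.

We now assign rates to the rewirings.  For unordered pairs, let
$\gamma_{xy}=\sigma\pi_\sigma(x,y)$ if $x$ and $y$ are distinct, unlinked, and
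satisfy $R_{xy}\le\sigma^{-2}$, and let $\gamma_{xy}=0$ otherwise.  Then
\begin{equation}
  \label{eq:dilation}
  \frac{\sigma L}{L+\sigma}-2\sigma L\;\le\;
  \sum\gamma_{xy}\,e_{xy}e_{xy}^{\mathrm{T}}\;\le\;
  \frac{\sigma L}{L+\sigma}\;\le\;L \,.
\end{equation}
Indeed, without the restrictions on the pairs the sum would be
$\sigma(1-\pi_\sigma)=\sigma L/(L+\sigma)$.  The linked pairs contribute at most
$\sigma L$.  The pairs with $R_{xy}>\sigma^{-2}$ have $\pi_\sigma\le N^{-3}$ by
eq.~\eqref{eq:green}.  They too contribute at most $\sigma L$, since the
Laplacian of the complete graph is at most $N^3L$.

We add the edge $xy$ at rate $\gamma_{xy}(1+R_{xy})$.  The total rate is at most
$\sigma N+\tr\pi_\sigma\le3N\sqrt{\sigma}$.  The edge to be removed is chosen
uniformly among the old edges with $1-R\ge c_0\equiv(k-2)/(2k)$.  These are not
bridges, and there are at least $c_0M$ of them, because $1-R$ sums to
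$M-N+1\ge2c_0M$ over all edges.  We denote by $\mathcal{A}_1Z$ and
$\mathcal{A}_1K$ the changes of $Z$ and $K$ before selection, summed over all
rewirings with these rates.

Adding the edge $xy$ changes the pseudoinverse to
\begin{equation}
  \label{eq:update}
  L_1^+=L^+-\frac{L^+e_{xy}e_{xy}^{\mathrm{T}}L^+}{1+R_{xy}} \,.
\end{equation}
The factor $1+R_{xy}$ in the rate cancels this denominator; a related averaging
of pseudoinverses appears in ref.~\cite{bravo}.  Taking diagonal elements in the
basis $f_j$ and using concavity of $\psi$, we see that $Z$ decreases by at least
$(1+R_{xy})^{-1}\sum_{j\ge1}a_j(e_{xy}^{\mathrm{T}}f_j)^2/\lambda_j$.  The
subsequent removal is described by eq.~\eqref{eq:update} with the opposite sign
and a denominator $1-R\ge c_0$, as the addition raises no resistance.  On
average, it turns $L_1^+$ into a matrix bounded by $[1+1/(c_0^2M)]L_1^+$.  By
Jensen's inequality and eq.~\eqref{eq:psi}, it raises $Z$ on average by at most
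$CZ/N$.  With eq.~\eqref{eq:dilation}, we find
\begin{equation}
  \label{eq:A1Z}
  \mathcal{A}_1Z\le-\sum_{j\ge1}\frac{\sigma a_j}{\sigma+\lambda_j}
  +C\sqrt{\sigma}\,Z \,.
\end{equation}

The removal cannot raise $K$.  To treat the addition, put
$Y_J=\sum_{j=1}^J(e_{xy}^{\mathrm{T}}f_j)^2/\lambda_j\le R_{xy}$.  The restriction
of eq.~\eqref{eq:update} to the span of $f_1,\dots,f_J$ has determinant
$\mathrm{e}^{-S_J}[1-Y_J/(1+R_{xy})]$.  By interlacing, $S_J$ increases by at most
\[
  -\ln\Bigl(1-\frac{Y_J}{1+R_{xy}}\Bigr)\le\frac{Y_J}{1+R_{xy}-Y_J}
  \le\frac{Y_J+Y_J^2}{1+R_{xy}} \,.
\]
Equation~\eqref{eq:dilation} gives $\sum\gamma_{xy}Y_J\le J$.  The key estimate
controls the non-linear term on an arbitrary network,
\begin{equation}
  \label{eq:deloc}
  \sum\gamma_{xy}Y_J^2\le
  \min\bigl\{\sigma^{-2}J,\;C\sigma^{-4}N\lambda_J\ln N\bigr\} \,.
\end{equation}
The first bound follows from $Y_J\le\sigma^{-2}$.  The second is a localization
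property of electrical flows (cf.~ref.~\cite{schild}), which we derive by an
entropy argument in the spirit of ref.~\cite{bdky}.

For a pair with $\gamma_{xy}>0$, let $g=G_se_{xy}$ and
$X_s=s\|g\|^2\le R_{xy}$.  For each vertex $z$, put $F_z=1+G_s(\cdot,z)$ and
$H_z=[F_z(x)+F_z(y)]/2$.  The rows of $sG_s$ sum to one and
$|g(z)|\le\sigma^{-2}$, so that
$s\sum_zH_zg(z)^2\le X_s+\sigma^{-4}\le2\sigma^{-4}$.  By the Cauchy-Schwarz
inequality and $g(z)=F_z(x)-F_z(y)$,
\[
  X_s^2\le2\sigma^{-4}s\sum_z\frac{g(z)^2}{H_z}
  \le8\sigma^{-4}s\sum_z\Bigl(\sqrt{F_z(x)}-\sqrt{F_z(y)}\Bigr)^2 \,.
\]
We sum over pairs with eq.~\eqref{eq:dilation} and apply
$4(\sqrt{\alpha}-\sqrt{\beta})^2\le(\alpha-\beta)\ln(\alpha/\beta)$ on each edge.
This gives
\[
  \sum\gamma_{xy}X_s^2\le2\sigma^{-4}s\sum_z(\ln F_z)^{\mathrm{T}}LF_z
  \le2\sigma^{-4}Ns\ln(1+1/s) \,,
\]
where the last step uses $LF_z=e_z-sG_s(\cdot,z)$ and $1\le F_z\le1+1/s$.
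Finally, $s/(s+\lambda_j)^2\ge1/(8\lambda_j)$ for $s/2<\lambda_j\le s$.  Hence
$Y_J\le8\sum_sX_s$, where $s$ runs through those of the values
$\lambda_J,\lambda_J/2,\lambda_J/4,\dots$ that are at least $N^{-2}$.  Minkowski's
inequality and a geometric series complete the proof of eq.~\eqref{eq:deloc}.

We sum eq.~\eqref{eq:deloc} with the weights $v_J$, noting that
$\lambda_J>\lambda$ is equivalent to $J\ge n(\lambda)$.  By
eqs.~\eqref{eq:admissible} and~\eqref{eq:target},
$N\dd\lambda\le C\eta^{2\delta}\dd n_*=C\sigma^6\dd n_*$ for $\lambda\le\eta$.
Therefore
\[
  N\sum_{\lambda_J\le\eta}v_J\lambda_J\le N\int_0^\eta w(n)\,\dd\lambda
  \le C\sigma^6(1+V) \,.
\]
For the remaining indices, observe that
$V\ge[n_*(\eta)-1]\,w(n(\eta))\ge cN\eta h^{-\delta}/n(\eta)$.  Since
$h^{1-\delta}\ge\eta^{-2}$, eq.~\eqref{eq:tail} yields
\[
  \sum_{\lambda_J>\eta}Jv_J\le C\Bigl(\frac{N}{h\,n(\eta)}\Bigr)^{\delta}
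  \le C(\eta V)^{\delta}\le C\sigma^3(1+V) \,.
\]
Using the second bound of eq.~\eqref{eq:deloc} for $\lambda_J\le\eta$ and the
first otherwise, we arrive at
\begin{equation}
  \label{eq:A1K}
  \mathcal{A}_1K\le W+C\theta(1+V) \,.
\end{equation}

Next we show that contractions disturb the spectrum only slightly.  Let one of
them act on a graph with $N'$ vertices, $N/2+1\le N'\le N$, and at most $M$ edges.
Define $Z$ and $S_J$ for this graph by the same formulas, with $\psi$ unchanged.
We claim that their new values obey
\begin{equation}
  \label{eq:contraction}
  \E Z'\le(1+C/N)\,Z \,,\qquad
  \E S_J'\le S_J+C\,\frac{J\ln N}{N}\quad(1\le J\le N'-2) \,.
\end{equation}
Let $L_1$ be the Laplacian before the spare edges are inserted, and let
\[
  Q(f)=\sum_{x\sim v}\bigl[(f(u)-f(x))^2+(f(v)-f(x))^2\bigr] \,,
\]
where $x$ runs over the neighbors of $v$.  Averaged over $u$, the first part of
this sum is at most twice the second.  Averaging over $v$ then gives
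$\E Q(f)\le6\mathcal{E}(f)/N'$.

For a vector $q$ with zero sum, let $q_1$ arise by adding $q(v)$ to $q(u)$ and
deleting $v$, and define $A$ by $q^{\mathrm{T}}Aq=q_1^{\mathrm{T}}L_1^+q_1$.  Take
the currents of the potential $f=L^+q$ and transfer the current of each edge $vx$,
$x\neq u$, to $ux$.  The result is a flow with sources $q_1$ and energy at most
$\mathcal{E}(f)+Q(f)$.  By Thomson's principle, $q^{\mathrm{T}}Aq$ is the least
energy of such a flow, so $\E A\le(1+6/N')L^+$.  The restriction of $A$ to
$q(v)=0$ is $L_1^+$, and the spare edges cannot raise $Z$.  Thus
$Z'\le\tr\psi(A)$, and Jensen's inequality proves the first claim.

For the second claim, any $f$ restricted to the remaining vertices has energy at
most $\mathcal{E}(f)+Q(f)$ with respect to $L_1$.  Put
$\beta=\sum_{j=1}^Jf_j(v)^2$, which has mean $J/N'$.  If $\beta\le1/4$, we use
the restrictions of $f_1,\dots,f_J$ in eq.~\eqref{eq:varS}.  Their covariance
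determinant is $1-\beta N'/(N'-1)\ge\mathrm{e}^{-4\beta}$.  If $\beta>1/4$, we use
$J$ orthonormal vectors in the span of $f_1,\dots,f_{J+1}$ that vanish at $v$.
Their covariance determinant is one, and their determinant with respect to $L$ is
at most $\mathrm{e}^{S_J}\lambda_{J+1}/\lambda_1\le\mathrm{e}^{S_J}N^3$.  In both
cases, $\ln\det(1+X)\le\tr X$ shows that $S_J$ increases by at most
\[
  12\beta\ln N+\sum_{j=1}^{J+1}Q(f_j)/\lambda_j \,,
\]
whose mean is at most $CJ\ln N/N$.

It remains to insert the spare edges, whose mean number is at most $2k$.  By
eq.~\eqref{eq:green}, a local pair of range $(10k)^2$ is redrawn with probability
at most $2(1+2k)/(10k)\le1/2$.  The pair finally used thus satisfies
$\E\,e_{xy}e_{xy}^{\mathrm{T}}\le CL/N$, with $L$ the current Laplacian.  By
eq.~\eqref{eq:varS}, each spare edge raises $S_J$ by at most $Y_J$, which has
conditional mean at most $CJ/N$.  This proves eq.~\eqref{eq:contraction}.

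We can now assign rates to the brooms.  Since $r$ is non-decreasing, there is a
measure $\nu$ on $[\tau_1,\eta]$ with $\nu([\tau_1,\lambda])=r(\lambda)$.  At rate
$\nu(\dd\mu)$, we take $b=1/\sigma$ and choose $\ell$ uniformly among the integers
between $\sqrt{\sigma/\mu}$ and $(1+\theta)\sqrt{\sigma/\mu}$.  There are at least
$\theta\ell/4$ such integers.  The size of the broom is
$m\le4/\sqrt{\sigma\mu}\le CN^{1-\delta}\le N/2$.  By eq.~\eqref{eq:target} and
integration by parts, the total rate of contractions is at most
\begin{equation}
  \label{eq:volume}
  \int\frac{4\,\nu(\dd\mu)}{\sqrt{\sigma\mu}}\le
  C\sigma^{-1/2}N\eta^{2\delta}\le C\sigma N \,.
\end{equation}
This is small because the target dimension exceeds one, whereas
eq.~\eqref{eq:A1K} relied on its being less than two.

Let the broom be attached at the vertex $o$ of the contracted graph, which has
$N'=N-m$ vertices and eigenpairs $(\lambda_j',f_j')$.  On the new network, the
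following $N-1$ vectors are orthogonal with respect to the Laplacian:
(i)~the $f_j'$ with $j\ge1$, continued by the constant $f_j'(o)$ on the broom;
(ii)~the ramp $\chi$, equal to $i/\ell$ at the $i$th vertex of the path and to one
on the leaves;
(iii)~the waves $\sin(\pi pi/\ell)$ on the path, for integers $1\le p<\ell$; and
(iv)~the unit vectors of the leaves.
The last three kinds vanish elsewhere.  The ratios $\|g\|^2/\mathcal{E}(g)$ are
bounded, respectively, by
\[
  \frac{1+mf_j'(o)^2}{\lambda_j'} \,,\qquad
  m\ell\le\frac{1+C\theta}{\mu} \,,\qquad
  \frac{\ell^2}{4p^2}\le\frac{\sigma}{\mu p^2} \,,\qquad 1 \,.
\]
We insert them into eq.~\eqref{eq:varZ} and use eq.~\eqref{eq:psi}, the average
$\E f_j'(o)^2=1/N'$, and the convergence of $\sum_pp^{-1-2\delta}$.  Applying
eq.~\eqref{eq:contraction} to the $m$ contractions, we obtain
\begin{equation}
  \label{eq:broomZ}
  \E Z_{\mathrm{new}}-Z\le(1+C\theta)\,\psi(1/\mu)+C\,\frac{m}{N}\,(Z+1) \,.
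\end{equation}

To bound $S_J$ for $J\le N'-1$, we use in eq.~\eqref{eq:varS} either the first
$J$ vectors of kind~(i), or the first $J-1$ of them and $\chi/\|\chi\|$.  The
latter has energy at most $1/(b\ell^2)\le\mu$.  The covariance determinant equals
$1/N$ times the Gram determinant of the same vectors together with the all-ones
vector.  This Gram determinant is at least $N'$: the contracted graph alone
contributes the matrix $\mathrm{diag}(N',1,\dots,1)$, and projecting out $\chi$
alters the other vectors only on the broom.  With eq.~\eqref{eq:contraction} and
$\ln(N/N')\le2m/N$, this gives
\[
  \E S_{J,\mathrm{new}}\le\min\{S_J,\,S_{J-1}+\ln\mu\}+C\,\frac{mJ\ln N}{N} \,,
\]
where $S_0=0$.  The bound extends to $J\ge N'$, because then $J\ge N/2$ and at
most $m$ further logarithms, each of size $O(\ln N)$, enter on either side.  The
minimum is the value of $S_J$ for the old spectrum with one eigenvalue $\mu$
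inserted.  For each $\lambda\in[\mu,\eta]$, this insertion moves the eigenvalue of
index $n(\lambda)$ from above $\lambda$ to at most $\lambda$ (note that
$n(\eta)<N$, since $\lambda_{N-1}\ge k$).  Consequently,
\begin{equation}
  \label{eq:broomK}
  \E K_{\mathrm{new}}-K\le-\int_\mu^\eta w(n)\frac{\dd\lambda}{\lambda}
  +C\,\frac{m\ln^2N}{N} \,.
\end{equation}
Upon integration over $\nu$, the integral in eq.~\eqref{eq:broomK} becomes exactly
$V$.  Likewise,
$\int\psi(1/\mu)\,\nu(\dd\mu)\le\int_{\tau_1}^\infty w(n_*)\,\dd n_*=W$.  By
eqs.~\eqref{eq:volume}--\eqref{eq:broomK}, the rate-weighted change of $D$ due to
brooms is
\begin{equation}
  \label{eq:A2}
  \mathcal{A}_2D\le W-V+C\sigma Z+C\theta\ln^2N \,.
\end{equation}

We finally add eqs.~\eqref{eq:A1Z}, \eqref{eq:A1K}, and~\eqref{eq:A2}.  Since
$Z\le2\sum_ja_j$, the total change $\mathcal{A}D$ obeys
\[
  \mathcal{A}D\le-\sum_{j\ge1}
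  \Bigl(\frac{\sigma}{\sigma+\lambda_j}-C\sqrt{\sigma}\Bigr)a_j
  -V+2W+C\theta\,(V+\ln^2N) \,.
\]
The coefficient in parentheses is at least $1-C\theta$ for $\lambda_j\le\eta$ and
is non-negative for $\lambda_j\le c\sqrt{\sigma}$.  By eq.~\eqref{eq:target}, all
larger eigenvalues together contribute at most
$C\sqrt{\sigma}\,N/n_*(c\sqrt{\sigma})\le C\sigma^{\delta}\le C\theta$.  As
$\theta\ln^2N\le\varepsilon^4$, eq.~\eqref{eq:Xi} shows that every inaccurate
network has
\begin{equation}
  \label{eq:drift}
  \mathcal{A}D\le-(1-C\theta)\,\Xi+C\varepsilon^4\le-\Xi/2 \,.
\end{equation}

To pass to the actual evolution, we compare the rates with the proposal
probabilities.  A rewiring has rate at most $C\pi_\sigma(x,y)/(\sigma M)$ and is
proposed, through $T=1/\sigma$, with probability at least
$c\sigma^2\pi_\sigma(x,y)/(NM)$.  A broom with path length $\ell$ arises only from
$\mu\le\ell^{-2}$, and these values have $\nu$-measure at most $CN/\ell$.  Its rate
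is thus at most $CN/(\theta\ell^2)$, while it is proposed with probability at
least $c\sigma^2/\ell^2$.  Given $\ell$ and $b$, its outcome has the same
distribution in both cases.  Every rate is therefore at most
$\kappa=CN\sigma^{-3}$ times the corresponding probability.  If rewirings use
uniform pairs, the same is true with $\kappa=CN^2\sigma^{-3}$.

Selection discards all increases of $D$.  Hence, at an inaccurate network, the
expected change of $D$ in one step is
\[
  \E\min\{D_{\mathrm{new}}-D,0\}\le\mathcal{A}D/\kappa\le-\Xi/(2\kappa) \,.
\]
We conclude with a multiplicative drift argument~\cite{drift}.  We have
$D\le Z+C\ln^2N$, $Z\le2U+C/\eta$, and $U\le\Xi+2W$.  By eq.~\eqref{eq:Xi}, an
inaccurate network thus has $1+D\le C\,\Xi/(\eta\varepsilon^3)$.  The non-negative
quantity $\ln(1+D)$ never increases, and it decreases in expectation by at least
$c\eta\varepsilon^3/\kappa$ at each step taken from an inaccurate network.
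Initially it is at most $C\ln N$, because $Z\le N\psi(N^2)\le CN^2$.  The expected
number of such steps is therefore at most $C\kappa\ln N/(\eta\varepsilon^3)$.  By
eq.~\eqref{eq:scales}, this is at most $Nh$ or $N^2h$ for the two values of
$\kappa$, which proves the theorem.

\section{Conclusion}  Greedy selection on the Laplacian spectrum, with mutations
that carry no information about the target, suffices to produce prescribed
sub-diffusive dynamics on sparse unweighted networks.  The emergence of the target
behavior and its independence of the initial network, observed by Karalus and
Porto in examples, hold for the evolution studied here as a theorem, for all
admissible targets and in a nearly linear number of steps.  Targets with
$d_{\mathrm{s}}<1$ are beyond any method, since eq.~\eqref{eq:green} implies
$I(\lambda)\le4\sqrt{\lambda}$ for $\lambda\ge N^{-2}$ on every network.  The
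theorem is asymptotic: its exponents are not optimized, it requires very large
$N$, and it makes no prediction for $N=361$.  It also does not fix the eigenvalues
outside the range of eq.~\eqref{eq:accurate}, in particular the largest one.
Whether the original algorithm of ref.~\cite{kp}, with rewirings only and
selection on $\Delta$, has a similar guarantee remains open.

\begin{thebibliography}{99}

\bibitem{ipsen} Ipsen M. and Mikhailov A. S., \emph{Phys. Rev. E}, \textbf{66}
  (2002) 046109.

\bibitem{comellas} Comellas F. and Diaz-Lopez J., \emph{Physica A}, \textbf{387}
  (2008) 6436.

\bibitem{donetti} Donetti L., Hurtado P. I. and Mu\~noz M. A.,
  \emph{Phys. Rev. Lett.}, \textbf{95} (2005) 188701.

\bibitem{kp} Karalus S. and Porto M., \emph{Network evolution towards optimal
  dynamical performance}, \emph{EPL}, \textbf{99} (2012) 38002.

\bibitem{kk15} Karalus S. and Krug J., \emph{EPL}, \textbf{111} (2015) 38003.

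\bibitem{kk16} Karalus S. and Krug J., \emph{Reconstruction of evolved dynamic
  networks from degree correlations}, arXiv:1603.08812.

\bibitem{shine} Shine A. and Kempe D., \emph{Generative graph models based on
  Laplacian spectra?}, in \emph{The World Wide Web Conference} (ACM) 2019.

\bibitem{richter} Richter H. and Neumann F., \emph{Evolutionary algorithms for
  generating graphs matching desired Laplacian spectra}, arXiv:2603.28151.

\bibitem{preciado} Preciado V. M., Zavlanos M. M. and Jadbabaie A.,
  \emph{Spectral design of dynamic networks via local operations},
  arXiv:1112.0765.

\bibitem{forrow} Forrow A., Woodhouse F. G. and Dunkel J., \emph{Functional
  control of network dynamics using designed Laplacian spectra},
  arXiv:1801.01573.

\bibitem{barlow} Barlow M. T., \emph{Rev. Mat. Iberoam.}, \textbf{20} (2004) 1.

\bibitem{combs} Durhuus B., Jonsson T. and Wheater J., \emph{J. Phys. A},
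  \textbf{39} (2006) 1009.

\bibitem{lau} Lau L. C. and Zhou H., \emph{A local search framework for
  experimental design}, arXiv:2010.15805.

\bibitem{fastga} Doerr B., Le H. P., Makhmara R. and Nguyen T. D., \emph{Fast
  genetic algorithms}, in \emph{Proceedings of GECCO} (ACM) 2017.

\bibitem{bhatia} Bhatia R., \emph{Matrix Analysis} (Springer, New York) 1997.

\bibitem{lyons} Lyons R. and Peres Y., \emph{Probability on Trees and Networks}
  (Cambridge University Press) 2016.

\bibitem{bravo} Bravo-Hermsdorff G. and Gunderson L. M., \emph{A unifying
  framework for spectrum-preserving graph sparsification and coarsening},
  arXiv:1902.09702.

\bibitem{schild} Schild A., Rao S. and Srivastava N., \emph{Localization of
  electrical flows}, arXiv:1708.01632.

\bibitem{bdky} Benjamini I., Duminil-Copin H., Kozma G. and Yadin A.,
  \emph{Ann. Probab.}, \textbf{43} (2015) 2332.

\bibitem{drift} Doerr B., Johannsen D. and Winzen C., \emph{Algorithmica},
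  \textbf{64} (2012) 673.

\end{thebibliography}

\end{document}
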